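\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\reg}{\mathrm{Reg}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title[Sharp thresholds for varying singularities]{Sharp regularity thresholds for free boundaries\\ with varying singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find sharp conditions on the coefficients for the regularity of the free boundary in the Alt--Phillips problem with potential $\delta(x)u^{\gamma(x)}$. Let $\gamma$ be log-H\"older continuous with $\sup\gamma<1$. If the mean oscillations of $\delta$ and $\gamma$ at scale $r$ are $o(1)$ and $o(1/|\ln r|)$, then the free boundary is vanishing Reifenberg flat outside a closed set of Minkowski co-dimension at least $3$. If moreover $\inf\gamma>0$, it has locally finite $\mathcal H^{n-1}$ measure under a square Dini condition, and its regular part is $C^1$, with an explicit modulus, under a Dini condition. Conversely, every sufficiently flat Reifenberg domain is locally the positivity set of a minimizer whose coefficients oscillate no more than the domain does. This shows that each of the three thresholds is optimal.
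\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

We investigate how rough the ingredients of the energy-functional
\begin{equation}\label{J}
\mathcal J^\delta_\gamma(v,\mathcal O)\coloneqq\int_{\mathcal O}\frac12|Dv|^2+\delta(x)\,v^{\gamma(x)}\,dx,\qquad v\ge0,
\end{equation}
can be before the regularity theory for its free boundaries breaks down. Here $\delta$ is bounded between positive constants and $0\le\gamma\le1$. A minimizer solves $\Delta u=\delta\gamma u^{\gamma-1}$ where it is positive. It leaves a free boundary point $z$ with the homogeneity $\beta(z)=2/(2-\gamma(z))$, which changes from point to point.

For constant coefficients this is the problem of Alt and Phillips \cite{AP}, whose endpoints are the Bernoulli problem \cite{AC} and the obstacle problem \cite{C}. The size of the singular set is governed by the first dimension $n_*(\gamma)$ in which a non-flat minimizing cone appears. One has $n_*(1)=1$, and $n_*(\gamma)\ge3$ for $\gamma<1$ by \cite{AC,AP}. Savin and Yu \cite{SY} proved that $n_*(\gamma)=3$ for $\gamma<1$ close to $1$, and Fern\'andez-Real \cite{FR} that $n_*(\gamma)\ge4$ for $0<\gamma\le2/3$. Jerison and Savin \cite{JS} proved $n_*(0)\ge5$, and the recent preprint \cite{O} gives $n_*(0)=7$.

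Variable exponents were introduced by Ara\'ujo, Sobral, Teixeira and Urbano \cite{ASTU}. Their main theorem assumes $\delta,\gamma\in W^{1,q}$, $q>n$, and states that the free boundary is $C^{1,\alpha}$, for some $\alpha>0$, outside a set of Hausdorff dimension at most $n-2$. (Such a bound needs $\gamma<1$, as the obstacle solution $x_n^2/2$ shows.) They also bound its $\mathcal H^{n-1}$ measure when $\delta,\gamma\in W^{2,\infty}$. Sobral \cite{S} obtained the dimension bound $n-3$ and the measure estimate for $\delta$ Dini continuous and $\gamma$ log-Dini continuous, with values in a compact subset of $(0,1)$. To our knowledge, these are the weakest assumptions treated so far. Both works rest on a Weiss-type monotonicity formula, whose error terms must be summable over the scales.

The relevant quantity is revealed by scaling. At scale $r$ around $z$, the coefficient $\delta(x)$ becomes $\delta(x)r^{\beta(z)(\gamma(x)-\gamma(z))}$, and its oscillation is of order
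\[
\omega(r)\approx\operatorname*{osc}_{B_r}\delta+|\ln r|\operatorname*{osc}_{B_r}\gamma .
\]
In these terms, \cite{S} assumes $\int_0\omega(r)\,dr/r<\infty$. We prove the following.

\begin{enumerate}
\item[(I)] \emph{Partial regularity needs no rate.} Suppose $\omega$ is bounded and tends to zero, even if only in the sense of mean oscillation. Then the regular set is open and vanishing Reifenberg flat, and the singular set has Minkowski dimension at most $n-\min n_*(\gamma)$ (Theorem \ref{thm:main}). This covers the whole range $0\le\gamma\le1$, and gives the sharp bound $n-3$ when $\sup\gamma<1$.
\item[(II)] \emph{Finite measure needs only a square Dini condition.} If $\gamma$ takes values in a compact subset of $(0,1)$ and $\int_0\omega^2\,dr/r<\infty$, then the free boundary has measure at most $Cr^{n-1}$ in interior balls of radius $r$ (Theorem \ref{thm:measure}).
\item[(III)] \emph{The Dini condition gives $C^1$ with an explicit modulus}, when $\inf\gamma>0$ (Theorem \ref{thm:dini}). Under the assumptions of \cite{ASTU}, the regular set is $C^{1,\alpha}$ for every $\alpha<1-n/q$.
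\item[(IV)] \emph{The three thresholds are optimal}, already for constant $\delta$ (Theorem \ref{thm:converse} and the examples after it). If $\omega$ is a constant, however small, the free boundary can be a snowflake with no regular point. If $\omega$ is not square Dini, it can have infinite measure. If $\omega$ is not Dini, it can fail to have a tangent plane at a regular point.
\end{enumerate}
Example \ref{ex:dini} also shows that Dini coefficients do not give a H\"older continuous normal. The $C^{1,\alpha}$ conclusion stated in \cite[Theorem 4.1]{S} should therefore be read as $C^1$.

We use no monotonicity formula for \eqref{J}. The improvement of flatness follows the linearization method of De Silva \cite{DS} and De Silva and Savin \cite{DSS}, and takes from \cite{ASTU} the idea of comparing with two extremal exponents. Our version is linear in the oscillation of the coefficients and, for constant coefficients, uniform in $\gamma\in[0,1]$. As a by-product, $n_*$ is lower semicontinuous, so the known cone classifications extend to nearby exponents (Corollary \ref{cor:lsc}). The dimension bound is transferred from the constant coefficient problem by compactness, as Ambrosio and Paolini \cite{AmP} did for quasi-minimizers of the perimeter. For the obstacle problem, the vanishing Reifenberg and Dini thresholds were found by Blank \cite{B}; see also \cite{BH}. That problem is convex, so every solution is a minimizer. For $\gamma<1$ convexity is lost, and we prove the minimality of our examples through a nonlinear Hardy inequality.

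The plan of the paper is the following. Section \ref{sec:prelim} contains the setup, the growth estimates and the compactness of blow-ups. Section \ref{sec:flat} is devoted to the improvement of flatness. We prove (I) in Section \ref{sec:vmo}, (III) in Section \ref{sec:dini}, (II) in Section \ref{sec:measure} and (IV) in Section \ref{sec:converse}.

Two questions are left open. We do not determine $n_*(\gamma)$ for all $\gamma$. Also, our examples have exponents close to $1$. They show that the hypotheses cannot be relaxed in the class $0<\gamma<1$, but they do not exclude better results for small exponents.

\section{Preliminary results}\label{sec:prelim}

\subsection{Mathematical setup}

Throughout, $n\ge2$, and $t^g$ vanishes at $t=0$ even when $g=0$. A \emph{minimizer} in an open set $\mathcal O$ is a non-negative $u\in H^1_{loc}\cap L^\infty_{loc}$ that minimizes \eqref{J} in every $\mathcal O'\Subset\mathcal O$, among non-negative functions in $u+H^1_0(\mathcal O')$. We write
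\[
W(x,t)\coloneqq\delta(x)t^{\gamma(x)},\qquad\Omega(u)\coloneqq\{u>0\},\qquad F(u)\coloneqq\partial\Omega(u)\cap\mathcal O .
\]
Our standing assumptions on the measurable coefficients, defined in $B_1$, are
\begin{gather}
0\le\gamma\le1,\qquad \lambda\le\delta\le\lambda^{-1},\label{H1}\\
|\gamma(x)-\gamma(y)|\,\big|\ln|x-y|\big|\le L\quad\text{for }0<|x-y|\le1/2,\label{H2}\\
\frac1{|B|}\int_B|\delta-(\delta)_B|+|\ln r|\,|\gamma-(\gamma)_B|\,dx\le\eta(r)\label{H3}
\end{gather}
for all balls $B\subset B_1$ of radius $r$. Here $\lambda>0$, $(\cdot)_B$ is the average on $B$, and $\eta(r)\to0$ as $r\to0$. Condition \eqref{H2} is the one used for the growth estimates in \cite{ASTU}. Conditions \eqref{H2} and \eqref{H3} hold, for instance, if $\delta$ is uniformly continuous or in $W^{1,n}$, and $\gamma$ has a modulus of continuity $o(1/|\ln r|)$.

The assumptions are preserved, with different constants, when we pass to $u(x_0+Ax)/B$ for fixed $A,B>0$. We thus assume that minimizers in $B_1$ are \emph{normalized}, $0\le u\le1$, and we prove local statements only in $\overline B_{1/2}$. A quantity is \emph{universal} if it depends only on $n,\lambda,L$ and $\eta$.

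For constant coefficients $(\delta,\gamma)\equiv(a,g)$ and $\beta=2/(2-g)$, the one-dimensional profile is
\[
U_{a,g}(t)\coloneqq\big(\sqrt{2a}\,t_+/\beta\big)^{\beta},
\]
and $U_{a,g}(x\cdot\nu)$, with $|\nu|=1$, is a \emph{half-space solution}. With $s\coloneqq\beta-1\in[0,1]$,
\begin{equation}\label{profile}
U'=\sqrt{2aU^g},\qquad U''=agU^{g-1}=sU'/t\qquad\text{for }t>0 .
\end{equation}
The inverse is $U_{a,g}^{-1}(\tau)=\beta(2a)^{-1/2}\tau^{1/\beta}$. Hence, for $\tau\ge0$ bounded and $a,a'$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{inverse}
|U_{a,g}^{-1}(\tau)-U_{a',g'}^{-1}(\tau)|\le C\big(|a-a'|+|g-g'|\big).
\end{equation}

For an open set $\Omega$ and $z\in\partial\Omega$, the \emph{Reifenberg flatness} $\vartheta_\Omega(z,r)$ is the infimum of the $\eps$ for which there is a unit vector $\nu$ with
\[
B_r(z)\cap\{(x-z)\cdot\nu>\eps r\}\subset B_r(z)\cap\Omega\subset\{(x-z)\cdot\nu>-\eps r\}.
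\]

\subsection{Scaling}

If $u$ is a minimizer, then $u(z+Ax)/B$ is a minimizer for the exponent $\gamma(z+Ax)$ and the coefficient $A^2B^{\gamma(z+Ax)-2}\delta(z+Ax)$. In particular,
\[
u_{z,r}(x)\coloneqq r^{-\beta(z)}u(z+rx)
\]
is a minimizer for
\[
\gamma_{z,r}(x)=\gamma(z+rx),\qquad\delta_{z,r}(x)=\delta(z+rx)\,r^{\beta(z)(\gamma(z+rx)-\gamma(z))}.
\]
For $z\in\overline B_{3/4}$, $r\le1/16$ and $|x|<r^{-1/2}$, assumption \eqref{H2} gives
\begin{equation}\label{scaled}
|\ln r|\,|\gamma_{z,r}(x)-\gamma(z)|\le2L,\qquad \lambda_1\le\delta_{z,r}(x)\le\lambda_1^{-1},
\end{equation}
where $\lambda_1\coloneqq\lambda e^{-4L}$.

\subsection{Growth and non-degeneracy}

The next estimates are known when $\inf\gamma>0$; see \cite{ASTU}. We need them with constants that do not degenerate as $\gamma\to0$.

\begin{lemma}\label{lem:unit}
Let $v$ be a bounded minimizer in $B_1$, for measurable coefficients with $0\le\gamma\le1$ and $0\le\delta\le K$.
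\begin{enumerate}
\item[(a)] If $v\le K$, then $\|v\|_{C^{1/2}(B_{3/4})}+\|v\|_{H^1(B_{3/4})}\le C(n,K)$.
\item[(b)] If $v(0)=0$, then $\sup_{B_{1/2}}v\le\max\{M_0,\frac18\sup_{B_1}v\}$, with $M_0=M_0(n,K)$.
\item[(c)] If $\delta\ge\lambda_1$ and $\sup_{B_1}v\le c_0(n,\lambda_1)$, then $v=0$ in $B_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $W$ is non-decreasing in $t$, comparison with $(v-t\phi)_+$, $\phi\ge0$, shows that $v$ is subharmonic. This gives the $H^1$ bound. If $h$ is the harmonic replacement of $v$ in a ball of radius $\rho$, minimality yields
\begin{equation}\label{harm}
\int|D(v-h)|^2\le C\sup\delta\,(1+\sup v)\,\rho^n .
\end{equation}
The usual iteration and Morrey's lemma then give (a).

If (b) fails, there are minimizers $v_k$ with $v_k(0)=0$, $m_k\coloneqq\sup_{B_1}v_k\to\infty$ and $\sup_{B_{1/2}}v_k>m_k/8$. The functions $v_k/m_k$ are minimizers with coefficient at most $K/m_k$. By (a) and \eqref{harm}, a subsequence converges uniformly in $B_{3/4}$ to a non-negative harmonic function. This function vanishes at $0$ but not identically, which is impossible.

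For (c), let $m(\rho)\coloneqq\sup_{B_\rho}v\le1$. Take $1/2\le\rho<\sigma<1$, $\rho'=(\rho+\sigma)/2$ and $\phi=m(\sigma)(|x|-\rho')_+/(\sigma-\rho')$. Comparing $v$ with $\min\{v,\phi\}$ in $B_\sigma$, and using $v\le v^\gamma$, we get
\[
\lambda_1\int_{B_{\rho'}}v\le\frac12\int_{B_\sigma}|D\phi|^2 .
\]
The mean value inequality gives $m(\rho)\le C(\sigma-\rho)^{-n-2}m(\sigma)^2$. Along the radii $\rho_j=\frac12+2^{-j-2}$, this forces $m(\rho_j)\to0$ if $c_0$ is small.
\end{proof}

Let $z\in F(u)\cap\overline B_{3/4}$. By (b) and \eqref{scaled}, the quantity $m(r)=\sup_{B_1}u_{z,r}$ satisfies $m(r/2)\le\max\{4M_0,m(r)\}$. With $M\coloneqq\max\{4M_0,32^2\}$, it follows that
\begin{equation}\label{growth}
\sup_{B_r(z)}u\le Mr^{\beta(z)}\qquad\text{for }r\le1/16 .
\end{equation}

\subsection{Blow-ups}

Let $\mathcal G$ be the class of minimizers $v$ in $\R^n$ with constant coefficients $(a,g)\in[\lambda_1,\lambda_1^{-1}]\times[0,1]$, such that $0\in F(v)$ and $\sup_{B_R}v\le MR^{2/(2-g)}$ for all $R>0$. It is invariant under $v\mapsto v_{0,r}$.

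A \emph{blow-up sequence} is a sequence $v_k=(u_k)_{z_k,r_k}$ with $z_k\in F(u_k)\cap\overline B_{3/4}$ and $r_k\to0$. Here the $u_k$ are normalized minimizers whose coefficients $\delta_k,\gamma_k$ satisfy \eqref{H1}--\eqref{H3} with the same $\lambda,L,\eta$.

\begin{lemma}\label{lem:compact}
Let $v_k$ be a blow-up sequence, or a sequence in $\mathcal G$. Along a subsequence, the coefficients of $v_k$ converge a.e.\ to constants $(a,g)$, and $v_k$ converges locally uniformly to some $v\in\mathcal G$ with these coefficients. Moreover:
\begin{enumerate}
\item[(i)] if $v=0$ in an open set, then $v_k=0$ in any compact subset of it, for $k$ large;
\item[(ii)] if $y_k\in F(v_k)$ and $y_k\to y$, then $y\in F(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a blow-up sequence, the other case being simpler. The functions $\delta_k(z_k+r_k\cdot)$ and $\ln r_k\,[\gamma_k(z_k+r_k\cdot)-\gamma_k(z_k)]$ are bounded, by \eqref{H1} and \eqref{scaled}. By \eqref{H3}, their mean oscillations on each $B_R$ tend to zero. So they subconverge a.e.\ to constants, and then so do the coefficients of $v_k$. By \eqref{growth} and Lemma \ref{lem:unit}(a), $v_k$ subconverges locally uniformly, and weakly in $H^1_{loc}$, to a function $v$ with the required growth.

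Let $w\ge0$ agree with $v$ outside $B_R$. Take a cut-off $\chi$ equal to $1$ in $B_R$ and to $0$ outside $B_{R+\sigma}$, and set $A=B_{R+\sigma}\setminus B_R$. The competitor $w+(1-\chi)(v_k-v)$ equals $w$ in $B_R$ and $\chi v+(1-\chi)v_k$ in $A$. If $\mathcal J_k$ denotes the functional minimized by $v_k$, we obtain
\[
\mathcal J_k(v_k,B_R)\le\mathcal J_k(w,B_R)+\frac12\int_A|Dv|^2+C|A|+o(1).
\]
We use weak lower semicontinuity and Fatou's lemma on the left, and dominated convergence on the right. Letting $k\to\infty$ and then $\sigma\to0$ shows that $v$ is a minimizer.

For $\rho\le1$, the function $\rho^{-2}v_k(y+\rho\,\cdot)$ is a minimizer with coefficient at least $\lambda_1$. Thus Lemma \ref{lem:unit}(c) gives (i). Statement (ii) follows from (i) and uniform convergence. In particular, $0\in F(v)$.
\end{proof}

As in \cite{ASTU}, a point $z\in F(u)$ is \emph{regular} if $u_{z,r_k}$ converges to a half-space solution for some $r_k\to0$. We denote the set of regular points by $\reg(u)$, and set $\sing(u)\coloneqq F(u)\setminus\reg(u)$.

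Under \eqref{H3}, the limit coefficient $a$ may depend on the sequence $r_k$. We therefore measure flatness in a way that ignores the amplitude:
\[
e_u(z,r)\coloneqq\min_{|\nu|=1}\ \sup_{x\in B_1}\left|\frac{u(z+rx)}{\sup_{B_r(z)}u}-(x\cdot\nu)_+^{\beta(z)}\right|,\qquad z\in F(u).
\]
Clearly $e_{u_{z,r}}(y,\rho)=e_u(z+ry,r\rho)$, and $\liminf_{r\to0}e_u(z,r)=0$ at regular points. In the setting of Lemma \ref{lem:compact},
\begin{equation}\label{econt}
e_{v_k}(y_k,\rho_k)\to e_v(y,\rho)\quad\text{if}\quad F(v_k)\ni y_k\to y,\quad\rho_k\to\rho>0 .
\end{equation}

Finally, let $n_*(g)$ be the least dimension in which there is a non-zero homogeneous global minimizer, with constant exponent $g$, that is not a half-space solution. We use the classical dimension reduction of Weiss \cite{W}; see \cite{FY} and \cite[Section 1]{SY} for $0<g<1$, and \cite{C} for $g=1$.

\begin{theorem}\label{thm:known}
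Let $v$ be a minimizer with constant coefficients $(a,g)$, $g\in[0,1]$. Then $\sing(v)$ is empty if $n<n_*(g)$, and has Hausdorff dimension at most $n-n_*(g)$ otherwise.
\end{theorem}

\section{Improvement of flatness}\label{sec:flat}

In this section $u\le M$ is a minimizer in $B_1$, for bounded measurable coefficients with $0\le\gamma\le1$. We fix $(a,g)\in[\lambda_1,\lambda_1^{-1}]\times[0,1]$ and write $U=U_{a,g}$.

\begin{definition}
We say that $u$ is \emph{$\eps$-flat in $B_r$}, in the direction $\nu$ and with respect to $U$, if
\[
U(x\cdot\nu-\eps r)\le u(x)\le U(x\cdot\nu+\eps r)\quad\text{in }B_r .
\]
The coefficients are \emph{$\sigma$-close} to $(a,g)$ if there are potentials $W_\pm(t)=a_\pm t^{g_\pm}$, with $a_\pm>0$, $g_\pm\in[0,1]$ and $|a_\pm-a|+|g_\pm-g|\le\sigma$, such that, for a.e.\ $x\in B_1$,
\begin{equation}\label{close}
W_+-W(x,\cdot)\quad\text{and}\quad W(x,\cdot)-W_-\quad\text{are non-decreasing on }[0,M].
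\end{equation}
\end{definition}

Constant coefficients are $0$-close to themselves. Given $W_\pm$, we let $U_\pm$ and $s_\pm$ be as in \eqref{profile}, and set $w^\pm\coloneqq U_\pm^{-1}(u)$. We first show that $w^+$ is a viscosity supersolution and $w^-$ a viscosity subsolution. At the free boundary we use a calibration of Modica--Mortola type, which requires no continuity of the coefficients.

\begin{lemma}\label{lem:visc}
Assume \eqref{close}. Let $x_0\in\overline{\Omega(u)}\cap B_1$, and let $\Phi$ be of class $C^2$ with $D\Phi(x_0)\ne0$. If $\Phi\le w^+$ near $x_0$ and $\Phi(x_0)=w^+(x_0)$, then, at $x_0$,
\begin{equation}\label{visc}
\begin{cases}
\Phi\Delta\Phi+s_+(|D\Phi|^2-1)\le0&\text{if }u(x_0)>0,\\
|D\Phi|\le1&\text{if }u(x_0)=0 .
\end{cases}
\end{equation}
If $w^-\le\Phi_+$ near $x_0$ and $\Phi(x_0)=w^-(x_0)$, the reverse inequalities hold, with $s_-$ in place of $s_+$.
\end{lemma}

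\begin{proof}
In $\Omega(u)$ we have $W_-'(u)\le\Delta u\le W_+'(u)$ in the sense of distributions, hence in the viscosity sense. Testing with $U_\pm(\Phi)$ and using \eqref{profile} settles the case $u(x_0)>0$.

Let $u(x_0)=0$, and suppose that $\Phi$ touches from below with $|D\Phi(x_0)|>1$. Set
\[
\Psi\coloneqq(1-\kappa)\Phi+K\Phi^2-|x-x_0|^2+\rho^2/4 .
\]
We choose $\kappa$ small, then $K$ large, then $\rho$ small. In $B_\rho(x_0)$ we then have $|D\Psi|>1$, $\Delta\Psi>0$ and $(1-\kappa)\Phi+K\Phi^2\le\Phi_+$. Let $\psi=U_+(\Psi)$. The open set $E=\{\psi>u\}\cap B_\rho(x_0)$ contains $x_0$ and lies in $B_{\rho/2}(x_0)$.

Put $H(t)=\int_0^t\sqrt{2W_+}$. For every bounded $v\ge0$ in $H^1$,
\[
\tfrac12|Dv|^2\ge D(H(v))\cdot D\Psi-W_+(v)|D\Psi|^2\quad\text{a.e.},
\]
and equality holds for $v=\psi$, by \eqref{profile}. We replace $u$ by $\psi$ in $E$. Minimality, \eqref{close} and an integration by parts give
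\begin{align*}
0&\le\int_E\tfrac12|D\psi|^2-\tfrac12|Du|^2+W_+(\psi)-W_+(u)\\
&\le\int_E-\big(H(\psi)-H(u)\big)\Delta\Psi+\big(1-|D\Psi|^2\big)\big(W_+(\psi)-W_+(u)\big)<0,
\end{align*}
a contradiction.

If $\Phi$ touches from above with $|D\Phi(x_0)|<1$, take
\[
\Psi=(1+\kappa)\Phi-K\Phi^2+|x-x_0|^2-\rho^2/4,
\]
so that $|D\Psi|<1$ and $\Delta\Psi<0$. Let $\psi=U_-(\Psi)$ and $E=\{\psi<u\}\cap B_\rho(x_0)$. This set is non-empty, because $\psi$ vanishes near $x_0\in F(u)$. The same chain of inequalities holds with $W_-$ in place of $W_+$.
\end{proof}

Next we study the linearized problem (compare \cite[Section 7]{DSS}), with estimates uniform in $s$. We write $x=(x',x_n)$ and $B_r^+=B_r\cap\{x_n>0\}$.

\begin{lemma}\label{lem:linear}
Let $s\in[0,1]$ and $\mathcal L=\Delta+2s\,x_n^{-1}\partial_n$. Let $-1\le\underline v\le\overline v\le1$ be, respectively, lower and upper semicontinuous in $B_1\cap\{x_n\ge0\}$. Assume that both agree in $B_1^+$ with a smooth solution $v$ of $\mathcal Lv=0$. Assume also that no smooth $\phi$ with $\partial_n\phi>0$ touches $\underline v$ or $-\overline v$ locally from below at a point of $\{x_n=0\}$. Then $\underline v=\overline v\eqqcolon v$, and there is $p\in\R^{n-1}$ with
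\[
|p|\le C_0,\qquad|v(x)-v(0)-p\cdot x'|\le C_0|x|^2\quad\text{in }\overline{B^+_{1/4}},
\]
where $C_0$ depends only on $n$.
\end{lemma}

\begin{proof}
We first prove that the oscillation decays at points of $\{x_n=0\}$. By translating and rescaling, we may work at the origin with $0\le\underline v\le\overline v\le1$. By symmetry, we may assume $v(e_n/2)\ge1/2$. Let $h=1/(16n)$. The interior Harnack inequality gives $v\ge c(n)$ on $\{|x'|\le1/2,\ x_n=h\}$. In the cylinder $\{|x'|\le1/2,\ 0\le x_n\le h\}$, the function
\[
\phi=c\,\big(x_n+nx_n^2-|x'|^2+1/8\big)
\]
satisfies $\mathcal L\phi>0$ and $\partial_n\phi>0$. It lies below $\underline v$ on the top and on the lateral boundary. So $\underline v-\phi$ has no negative minimum, and $\underline v\ge c/16$ in $B_h\cap\{x_n\ge0\}$. Iterating, we find $\underline v=\overline v$, and $v$ is continuous up to $\{x_n=0\}$.

The map $q\mapsto\mathcal L\big((\frac14-|x|^2)q\big)$ acts on the polynomials of degree at most $m$ that are even in $x_n$. It is injective, as one sees by integrating by parts in $B_{1/2}^+$ with the weight $x_n^{2s}$. Hence it is onto, and every even polynomial agrees on $\partial B_{1/2}$ with an even polynomial solution. By the Weierstrass theorem, given $\kappa\in(0,1)$ there is such a solution $V$ with $|V-v|\le\kappa$ on $\partial B_{1/2}\cap\{x_n\ge0\}$. Testing with $V\pm\tau(x_n+x_n^2)$ and letting $\tau\to0$ gives $|V-v|\le\kappa$ in $B_{1/2}^+$.

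For $i<n$ and a radial cut-off $\chi$, we have $\mathcal L\big(\chi^2(\partial_iV)^2+CV^2\big)\ge0$, with $C$ independent of $s$. The maximum principle holds for smooth even subsolutions, again by adding $\tau(x_n+x_n^2)$. This bounds $\partial_iV$ in the interior. Repeating the argument for $\partial_iV$, we get $|D_{x'}V|+|D_{x'}^2V|\le C(n)$ in $B_{1/4}$. Finally,
\[
|\partial_nV(x)|=\Big|x_n^{-2s}\int_0^{x_n}t^{2s}\Delta_{x'}V(x',t)\,dt\Big|\le Cx_n .
\]
So $V$ satisfies the desired expansion, and we let $\kappa\to0$.
\end{proof}

\begin{proposition}\label{prop:iof}
Let $\alpha\in(0,1)$. There are $\theta\in(0,1/8)$ and $\bar\eps,\bar\sigma>0$, depending only on $n,\lambda_1,M$ and $\alpha$, with the following property. Suppose that $0\in F(u)$, that $u$ is $\eps$-flat in $B_1$ in the direction $\nu$ with $0<\eps\le\bar\eps$, and that the coefficients are $\bar\sigma\eps$-close to $(a,g)$. Then $u$ is $\theta^\alpha\eps$-flat in $B_\theta$, in a direction $\nu'$ with $|\nu'-\nu|\le2C_0\eps$.
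\end{proposition}

\begin{proof}
Fix $\theta$ with $8C_0\theta^2\le\theta^{1+\alpha}$. Suppose the statement fails along minimizers $u_k$, with $\nu=e_n$, $\eps_k\to0$, and coefficients that are $o(\eps_k)$-close to $(a_k,g_k)$. We may assume $(a_k,g_k)\to(a,g)$, and we set $s=g/(2-g)$. Write $U_k=U_{a_k,g_k}$ and $\Omega_k=\Omega(u_k)$, and define
\[
w_k\coloneqq U_k^{-1}(u_k),\qquad v_k\coloneqq\frac{w_k-x_n}{\eps_k}\quad\text{on }\overline{\Omega_k}\cap B_1 .
\]
Then $|v_k|\le1$ and $v_k(0)=0$. By \eqref{inverse}, $w_k^\pm=w_k+o(\eps_k)$ uniformly.

On compact subsets of $B_1^+$, the functions $u_k$ are bounded away from zero. There, both $u_k-U_k(x_n)$ and its Laplacian are $O(\eps_k)$, so $Dw_k=e_n+O(\eps_k)$. Along a subsequence, $v_k$ thus converges locally uniformly in $B_1^+$ to some $v$. For $x\in B_1\cap\{x_n\ge0\}$, let $\underline v(x)$ and $\overline v(x)$ be the smallest and the largest limit point of $v_k(x_k)$, over all sequences $\overline{\Omega_k}\ni x_k\to x$. We check the hypotheses of Lemma \ref{lem:linear} for these half-relaxed limits.

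Let $\underline v-\phi$ have a strict local minimum at $x_0$. Along a subsequence, there are points $x_k\to x_0$ in $\overline{\Omega_k}$ and bounded constants $c_k$ such that
\[
\Phi_k\coloneqq x_n+\eps_k(\phi+c_k)\le w_k^+\quad\text{in }\overline{\Omega_k}\cap B_\rho(x_0),
\]
with equality at $x_k$. The inequality extends to the zeros of $u_k$ in $B_{\rho/2}(x_0)$, because each of them lies vertically below a point of $F(u_k)$ and $\partial_n\Phi_k>0$. By Lemma \ref{lem:visc}, at $x_k$ we have
\begin{equation}\label{alt}
\begin{cases}
\Phi_k\Delta\phi+s_{+,k}\big(2\partial_n\phi+\eps_k|D\phi|^2\big)\le0&\text{if }\Phi_k(x_k)>0,\\
2\partial_n\phi+\eps_k|D\phi|^2\le0&\text{if }\Phi_k(x_k)=0 .
\end{cases}
\end{equation}
If $x_0\in B_1^+$, this gives $\mathcal L\phi(x_0)\le0$ in the limit.

Suppose now that $\phi$ touches $\underline v$ from below at $x_0\in\{x_n=0\}$, with $\partial_n\phi(x_0)>0$. We replace it by
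\[
\phi-\tfrac12\partial_n\phi(x_0)\,x_n+Kx_n^2-|x-x_0|^2,
\]
with $K$ large. The contact is then strict, and $\partial_n\phi>0$, $\Delta\phi>0$ near $x_0$. This contradicts both cases of \eqref{alt}. The argument for $\overline v$ is symmetric and uses $w_k^-$. In particular, $v$ is a viscosity solution of $\mathcal Lv=0$ in $B_1^+$, hence a smooth one.

Lemma \ref{lem:linear} now applies, and $v(0)=0$. Let $\nu_k$ be the unit vector parallel to $(\eps_kp,1)$. For $k$ large,
\[
|w_k-x\cdot\nu_k|\le\eps_k\big(4C_0\theta^2+o(1)\big)\le\theta^{1+\alpha}\eps_k\quad\text{in }\overline{\Omega_k}\cap B_{2\theta}.
\]
A zero $x\in B_\theta$ of $u_k$ lies vertically below a point of $F(u_k)\cap B_{2\theta}$, so it satisfies $x\cdot\nu_k\le\theta^{1+\alpha}\eps_k$. Thus $u_k$ is $\theta^\alpha\eps_k$-flat in $B_\theta$, a contradiction.
\end{proof}

\section{Vanishing oscillation and partial regularity}\label{sec:vmo}

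In this section we assume only \eqref{H1}--\eqref{H3}. Proposition \ref{prop:iof} will be applied to the blow-up limits, and its conclusion transferred to $u$ by compactness.

\begin{lemma}\label{lem:trap}
Let $v_k\to v$ and $(a,g)$ be as in Lemma \ref{lem:compact}, and assume $e_v(0,1)=0$. Then $v=U_{a,g}(x\cdot\nu)$ in $B_1$ for some $\nu$. If $(a_k,g_k)\to(a,g)$ and $\eps>0$, then $v_k$ is $\eps$-flat in $B_{1/2}$ with respect to $U_{a_k,g_k}$, for $k$ large.
\end{lemma}

\begin{proof}
Write $U=U_{a,g}$. In $B_1$ we have $U^{-1}(v)=A(x\cdot\nu)_+$ for some $A>0$, and Lemma \ref{lem:visc} forces $A=1$. Let $h=\eps/2$ and $t=x\cdot\nu$. The lower bound is only at stake where $t\ge h$, and there $U(t)-U(t-h)\ge U(h)$. For the upper bound, $v_k$ vanishes where $t\le-h/2$, by Lemma \ref{lem:compact}(i), and $U(t+h)-U(t)\ge U(h/2)$ elsewhere. Both bounds now follow from uniform convergence.
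\end{proof}

\begin{lemma}\label{lem:G}
There are universal $\eps_0,C_1>0$ such that, if $v\in\mathcal G$ and $e_v(0,1)\le\eps_0$, then $e_v(0,\rho)\le C_1\sqrt\rho$ for all $\rho\le1$.
\end{lemma}

\begin{proof}
Take $\alpha=1/2$ in Proposition \ref{prop:iof}. By Lemmas \ref{lem:compact} and \ref{lem:trap}, if $\eps_0$ is small then $v$ is $\bar\eps$-flat in $B_{1/2}$ with respect to its own profile. Iterating Proposition \ref{prop:iof}, $v$ is $\theta^{j/2}\bar\eps$-flat in $B_{\theta^j/2}$ for every $j$. Hence it is $C\sqrt\rho$-flat in $B_\rho$ for $\rho\le1/2$. It remains to note that $e_v\le1$, and that $\eps$-flatness in $B_\rho$ implies $e_v(0,\rho)\le C\eps$.
\end{proof}

\begin{proposition}\label{prop:eps}
There are universal $\eps_1,r_1>0$, and a universal function $\varsigma$ with $\varsigma(0^+)=0$, such that the following holds. If
\begin{equation}\label{small}
z\in F(u)\cap\overline B_{1/2},\qquad r\le r_1,\qquad e_u(z,r)\le\eps_1,
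\end{equation}
then $e_u(y,\rho r)\le\varsigma(\rho)$ for all $y\in F(u)\cap B_{r/4}(z)$ and $\rho\le1/2$.
\end{proposition}

\begin{proof}
We argue three times by contradiction, using Lemma \ref{lem:compact} and \eqref{econt}.

First, $e_u(y,r/2)\le\eps_0$ if $\eps_1$ and $r_1$ are small. Otherwise we obtain $v\in\mathcal G$ with $e_v(0,1)=0$ and $e_v(y_0,1/2)\ge\eps_0$ at some $y_0\in F(v)\cap\overline B_{1/4}$. This is absurd, as $v$ is a half-space solution in $B_1$.

Next, fix $\rho_0<1$ with $C_1\sqrt{\rho_0}<\eps_0$. If $r_1$ is small, then for all $y\in F(u)\cap\overline B_{3/4}$ and $t\le r_1$,
\[
e_u(y,t)\le\eps_0\quad\Longrightarrow\quad e_u(y,\rho_0t)\le\eps_0 .
\]
Otherwise we obtain $v\in\mathcal G$ with $e_v(0,1)\le\eps_0\le e_v(0,\rho_0)$, against Lemma \ref{lem:G}. Consequently $e_u(y,\rho_0^jr/2)\le\eps_0$ for all $j\ge0$.

Finally, suppose that $e_{u_k}(y_k,\rho_kr_k)\ge\kappa>0$ along admissible sequences with $\rho_k\to0$. Fix $J$ with $C_1\rho_0^{J/2}<\kappa$, and write $\rho_k=t_k\rho_0^{j_k}/2$ with $t_k\in(\rho_0^{J+1},\rho_0^J]$. Then $j_k\to\infty$. Blowing up at $y_k$ with radii $\rho_0^{j_k}r_k/2$, we obtain $v\in\mathcal G$ with $e_v(0,1)\le\eps_0$ and $e_v(0,t)\ge\kappa$ for some $0<t\le\rho_0^J$. This again contradicts Lemma \ref{lem:G}.
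\end{proof}

In the spirit of \cite{CN}, we now estimate the set of points that are not flat at any scale above $\rho$,
\[
S_\rho\coloneqq\big\{z\in F(u)\cap\overline B_{1/2}\ :\ e_u(z,t)>\eps_1\text{ for all }t\in[\rho,r_1]\big\}.
\]
These sets increase with $\rho$. Let $I\subset[0,1]$ be a compact interval containing the values of $\gamma$, and put $n_I\coloneqq\min_{g\in I}n_*(g)$.

\begin{lemma}\label{lem:cover}
Let $m>\max\{n-n_I,0\}$. For $0<\rho\le r\le r_1$ and any $x$, the set $S_\rho\cap B_r(x)$ can be covered by $C(r/\rho)^m$ balls of radius $\rho$, where $C$ depends only on $m$, $I$ and universal quantities. If $n<n_I$, then $S_\rho$ is empty for $\rho$ small.
\end{lemma}

\begin{proof}
We claim that there is $\tau\in(0,r_1)$ with the following property. For $z\in F(u)\cap\overline B_{1/2}$ and $r\le\tau$, the set $S_{\tau r}\cap B_r(z)$ is covered by balls centered on it, with radii $t_ir$, where
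\[
\tau\le t_i\le1/2,\qquad\sum_it_i^m\le1 .
\]
Suppose this fails for some $u_k,z_k,r_k$ and $\tau_k\to0$, and let $v\in\mathcal G$ be a limit of $(u_k)_{z_k,r_k}$. Its exponent lies in $I$. Let $T_k\subset B_1$ be the rescaled sets, and let $T$ be the compact set of limit points of sequences $y_k\in T_k$. By \eqref{econt}, $e_v(y,t)\ge\eps_1$ for all $y\in T$ and $t>0$. So $T\subset\sing(v)$, and $\mathcal H^m(T)=0$ by Theorem \ref{thm:known}.

Cover $T$ by finitely many open balls of radii $t_i/2$, with $t_i\le1/2$ and $\sum t_i^m\le1$. For $k$ large, they cover $T_k$ and $\min t_i\ge\tau_k$. Discard the balls that miss $T_k$, and recenter the others on $T_k$, doubling their radii. This is a contradiction, and the claim follows. If $n<n_I$, then $T$ is empty, and the same argument gives $S_{\tau r}\cap B_r(z)=\emptyset$.

Now let $\rho\le r\le\tau$. Starting from $B_r(z)$, apply the claim repeatedly to every ball whose radius $t$ satisfies $\tau t\ge\rho$; note that $S_\rho\subset S_{\tau t}$ for such balls. The process ends with a cover of $S_\rho\cap B_r(z)$ by balls with radii in $[\rho,\rho/\tau)$. The $m$-th powers of these radii add up to at most $r^m$, so there are at most $(r/\rho)^m$ balls. Passing to radius $\rho$, to arbitrary centers and to $r\le r_1$ costs only a constant factor.
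\end{proof}

We can now prove the partial regularity theorem.

\begin{theorem}\label{thm:main}
Let $u$ be a minimizer of \eqref{J} in $B_1$ under \eqref{H1}--\eqref{H3}, and let $\gamma$ take values in the compact interval $I\subset[0,1]$.
\begin{enumerate}
\item[(a)] The set $\reg(u)$ is relatively open in $F(u)$, and $\vartheta_{\Omega(u)}(z,r)\to0$ as $r\to0$, locally uniformly for $z\in\reg(u)$.
\item[(b)] The set $\sing(u)$ is empty if $n<n_I$. Otherwise, its compact subsets have upper Minkowski dimension at most $n-n_I$.
\end{enumerate}
In particular, if $\sup\gamma<1$, there are no singular points for $n=2$, and the dimension in \textup{(b)} is at most $n-3$ for $n\ge3$.
\end{theorem}

\begin{proof}
Suppose \eqref{small} holds, and let $y\in F(u)\cap B_{r/4}(z)$. By Proposition \ref{prop:eps}, every blow-up $v$ of $u$ at $y$ satisfies $e_v(0,R)=0$ for all $R>0$. By Lemma \ref{lem:trap}, $v$ is a half-space solution, so $y$ is regular. The same lemma, applied along arbitrary sequences of such points and radii, shows that $\vartheta_{\Omega(u)}(y,t)\to0$ uniformly in $y$. Every regular point of $\overline B_{1/2}$ satisfies \eqref{small} for some $r$, and (a) follows.

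We have also shown that $\sing(u)\cap\overline B_{1/2}\subset S_\rho$ for every $\rho\le r_1$. Hence (b) follows from Lemma \ref{lem:cover}.
\end{proof}

By Reifenberg's theorem \cite{R}, (a) implies that $\reg(u)$ is a $C^{0,\alpha}$ manifold for every $\alpha<1$. The bound in (b) is attained by a singular cone in $\R^{n_I}$, extended trivially to $\R^n$. In particular, $n-3$ is sharp in the class $\sup\gamma<1$, by \cite{SY}. For smaller exponents it improves.

\begin{corollary}\label{cor:lsc}
The function $n_*$ is lower semicontinuous on $[0,1]$. Consequently, there are absolute constants $\gamma_1>2/3$ and $\gamma_2>0$ such that the dimension in Theorem \ref{thm:main}\textup{(b)} is at most $n-4$ if $\gamma\le\gamma_1$, and at most $n-n_*(0)$ if $\gamma\le\gamma_2$.
\end{corollary}

\begin{proof}
Let $g_k\to g$ with $n_*(g_k)=d$. If $d=1$, then $g_k=g=1$. Otherwise, take non-flat minimizing cones $v_k$ in $\R^d$ with coefficients $(1,g_k)$. By Lemma \ref{lem:unit}(b) and homogeneity, they belong to the class $\mathcal G$ in dimension $d$. Since $e_{v_k}(0,\rho)$ is positive and independent of $\rho$, Lemma \ref{lem:G} gives $e_{v_k}(0,1)>\eps_0$. Any limit is then a non-flat minimizing cone with exponent $g$, so $n_*(g)\le d$. As $n_*$ is integer valued, the remaining assertions follow from \cite{FR,JS}.
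\end{proof}

The last bound is at most $n-5$ by \cite{JS}, and equals $n-7$ according to the preprint \cite{O}.

\section{Dini-continuous coefficients and sharp estimates}\label{sec:dini}

In this section and the next, we assume \eqref{H1}, $\gamma\ge\gamma_*>0$, and
\begin{equation}\label{H4}
|\delta(x)-\delta(y)|+|\ln r|\,|\gamma(x)-\gamma(y)|\le\omega(r)\quad\text{for }|x-y|\le r\le1/2,
\end{equation}
where $\omega$ is non-decreasing and $\omega(0^+)=0$. This implies \eqref{H2} and \eqref{H3}. Constants may now depend on $\gamma_*$ and $\omega$.

If $\omega_\delta$ and $\omega_\gamma$ are the moduli of continuity of the coefficients, one may take
\[
\omega(r)=\omega_\delta(r)+\int_0^1\omega_\gamma(\min\{t,r\})\,\frac{dt}t,
\]
provided the integral is finite. By Fubini's theorem and Hardy's inequality, this $\omega$ is Dini, or square Dini, whenever $\omega_\delta(r)+|\ln r|\,\omega_\gamma(r)$ is.

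\begin{proposition}\label{prop:decay}
Let $\alpha,\theta,\bar\eps$ be as in Proposition \ref{prop:iof}, and let $0<\eps\le\bar\eps/2$. There are $C_2>0$, independent of $\eps$, and $c_1\in(0,1/8)$ such that the following holds. Assume \eqref{small}, let $R\le c_1r$, and set
\[
\xi_j\coloneqq\eps\theta^{j\alpha}+C_2\sum_{i=0}^j\theta^{(j-i)\alpha}\omega(\theta^iR).
\]
Then, for all $y\in F(u)\cap B_{r/4}(z)$ and $j\ge0$, the function $u(y+\cdot)$ is $\xi_j$-flat in $B_{\theta^jR}$ with respect to $U_{\delta(y),\gamma(y)}$. The corresponding directions satisfy $|\nu_{j+1}(y)-\nu_j(y)|\le2C_0\xi_j$.
\end{proposition}

\begin{proof}
Let $(a,g)=(\delta(y),\gamma(y))$, let $\rho$ be small, and write $\omega=\omega(\rho)$. In $B_1$, \eqref{H4} gives $|\gamma_{y,\rho}-g|\le\omega$ and $|\delta_{y,\rho}-a|\le C\omega$. Take
\[
g_+=\inf_{B_1}\gamma_{y,\rho},\qquad g_-=\sup_{B_1}\gamma_{y,\rho},\qquad a_\pm=a(1\pm C'\omega).
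\]
For $0<t\le M$ and $C'$ large, the rescaled potential satisfies
\[
\frac{\partial_tW}{W_+'}=\frac{\delta_{y,\rho}}{a_+}\,\frac{\gamma_{y,\rho}}{g_+}\,t^{\gamma_{y,\rho}-g_+}\le\frac{\delta_{y,\rho}}{a_+}\Big(1+\frac{2\omega}{\gamma_*}\Big)M^{2\omega}\le1,
\]
and likewise $\partial_tW\ge W_-'$. So the coefficients of $u_{y,\rho}$ are $C''\omega(\rho)$-close to $(a,g)$. We set $C_2=C''/\bar\sigma$.

If $c_1$ is small, then $\xi_j\le2\eps\le\bar\eps$ for all $j$. Moreover, $R$ and $e_u(y,2R)$ tend to zero with $c_1$, uniformly, by Proposition \ref{prop:eps}. Lemmas \ref{lem:compact} and \ref{lem:trap} then give the case $j=0$, for $c_1$ small. Since $C''\omega(\theta^jR)\le\bar\sigma\xi_j$ and $\theta^\alpha\xi_j\le\xi_{j+1}$, Proposition \ref{prop:iof} applied to $u_{y,\theta^jR}$ gives the inductive step.
\end{proof}

\begin{theorem}\label{thm:dini}
Assume \eqref{H1}, $\gamma\ge\gamma_*>0$ and \eqref{H4}, with $\int_0^{1/2}\omega(t)\,dt/t<\infty$. Then $\reg(u)$ is a $C^1$ hypersurface. For every $\alpha\in(0,1)$, its normal has, locally and up to a constant, the modulus of continuity
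\[
\widetilde\omega(\rho)\coloneqq\rho^\alpha+\int_0^\rho\frac{\omega(t)}t\,dt+\rho^\alpha\int_\rho^{1/2}\frac{\omega(t)}{t^{1+\alpha}}\,dt .
\]
In particular, let $0<\mu<1$. If $\delta,\gamma\in C^{0,\mu}$, the normal has modulus $\rho^\mu|\ln\rho|$. If in addition $\gamma\in C^{0,\mu'}$ for some $\mu'>\mu$, then $\reg(u)$ is $C^{1,\mu}$.
\end{theorem}

\begin{proof}
Let $z$ be regular, fix $r$ satisfying \eqref{small}, and take $R=c_1r$. Summing the geometric series,
\[
\sum_{i\ge j}\xi_i\le C\Big(\xi_j+\sum_{i>j}\omega(\theta^iR)\Big)\le C\,\widetilde\omega(\theta^jR),
\]
where $C$ may depend on $R$. Hence $\nu_j(y)$ converges to some $\nu(y)$. Since $0\le\rho\,\widetilde\omega'\le\widetilde\omega$, the function $u(y+\cdot)$ is $C\widetilde\omega(\rho)$-flat in $B_\rho$ in the direction $\nu(y)$, for every $\rho\le R$.

We use this at two nearby free boundary points $y,y'$, with $\rho=2|y-y'|$. It yields
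\[
|\nu(y)-\nu(y')|+\frac{|(y'-y)\cdot\nu(y)|}{|y'-y|}\le C\,\widetilde\omega(|y-y'|).
\]
Near $z$, each line parallel to $\nu(z)$ meets $F(u)$ by flatness, and it does so only once by this estimate. So $F(u)$ is a $C^1$ graph with normal $\nu$. For the last assertions, take $\alpha>\mu$.
\end{proof}

\section{Hausdorff measure estimates}\label{sec:measure}

Under a square Dini condition the directions $\nu_j$ need not converge. We use instead the bi-Lipschitz version of Reifenberg's theorem, due to Toro \cite{T}, in the form given by David and Toro \cite{DT}.

\begin{theorem}[\cite{T,DT}]\label{thm:toro}
Let $\Omega$ be open, let $z\in\partial\Omega$ and $R>0$, and put
\[
b(t)=\sup\{\vartheta_\Omega(y,t):y\in\partial\Omega\cap B_R(z)\}.
\]
Suppose that $\sup_{t\le R}b(t)^2+\int_0^Rb(t)^2\,dt/t$ is smaller than a dimensional constant. Then $\partial\Omega$ agrees in $B_{R/10}(z)$ with the image of a hyperplane under a $C(n)$-bi-Lipschitz map of $\R^n$.
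\end{theorem}

\begin{theorem}\label{thm:measure}
Assume \eqref{H1}, $\gamma\ge\gamma_*>0$ and \eqref{H4}, with $\int_0^{1/2}\omega(t)^2\,dt/t<\infty$. Then $\reg(u)$ is locally a bi-Lipschitz image of a hyperplane. If moreover $\gamma\le\gamma^*<1$, then every normalized minimizer satisfies
\[
\mathcal H^{n-1}\big(F(u)\cap\overline B_{1/2}\cap B_r(x)\big)\le Cr^{n-1}\qquad\text{for all }x\text{ and }r,
\]
with $C$ depending only on $n,\lambda,\gamma_*,\gamma^*$ and $\omega$.
\end{theorem}

\begin{proof}
Assume \eqref{small}, and apply Proposition \ref{prop:decay} with $\alpha=1/2$ and $R=c_1r$. For $\theta^{j+1}R<t\le\theta^jR$ we have $b(t)\le\xi_j/\theta$. By Young's inequality for convolutions,
\[
\sum_j\xi_j^2\le C\Big(\eps^2+\int_0^{2R}\omega(t)^2\,\frac{dt}t\Big).
\]
Choosing $\eps$ and then $c_1$ small, Theorem \ref{thm:toro} applies. This proves the first assertion. With $c=c_1/10$, it also gives, for $\rho\le r_1$,
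\begin{equation}\label{local}
\mathcal H^{n-1}\big(F(u)\cap B_{c\rho}(z)\big)\le C\rho^{n-1}\quad\text{if }z\in\big(F(u)\cap\overline B_{1/2}\big)\setminus S_\rho .
\end{equation}

For the second assertion we may assume $r\le r_1$. Put $\rho_j=2^{-j}r$. By \eqref{local}, the part of the set outside $S_r$ has measure at most $Cr^{n-1}$. Since $\gamma^*<1$, Lemma \ref{lem:cover} holds with $m=n-3/2$. So $(S_{\rho_j}\setminus S_{\rho_{j+1}})\cap B_r(x)$ is covered by $C2^{jm}$ balls of radius $c\rho_{j+1}$ centered on it. By \eqref{local}, its measure is at most $C2^{-j/2}r^{n-1}$. Finally, $\bigcap_jS_{\rho_j}$ is $\mathcal H^{n-1}$-null, again by Lemma \ref{lem:cover}. Summing over $j$ completes the proof.
\end{proof}

\section{Minimizers with a prescribed free boundary}\label{sec:converse}

We now go in the opposite direction, from a flat domain to the coefficients. Let $\eps_*>0$ be a small dimensional constant. We call $\varpi\colon(0,1]\to(0,\eps_*]$ \emph{admissible} if it is non-decreasing and $\varpi(r)/r^\mu$ is non-increasing for some $\mu\in(0,1)$. Constants are admissible.

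Throughout this section $\Omega\subset\R^n$ is open, $0\in\Gamma\coloneqq\partial\Omega$, $d\coloneqq\dist(\cdot,\Gamma)$, and
\begin{equation}\label{reif}
\vartheta_\Omega(z,r)\le\varpi(r)\qquad\text{for all }z\in\Gamma,\ r\le1,
\end{equation}
with $\varpi$ admissible. Until the examples, constants depend only on $n$.

\begin{lemma}\label{lem:dist}
There is a smooth function $\zeta$ in $\Omega\cap\{d<c\}$ such that
\begin{equation}\label{zeta}
|\zeta/d-1|+\big||D\zeta|-1\big|+d|D^2\zeta|+d^2|D^3\zeta|\le C\varpi(d).
\end{equation}
Moreover, for $z\in\Gamma$ and $t\le\ell\le1/2$,
\begin{equation}\label{volume}
|\{d<t\}\cap B_\ell(z)|\le C(t/\ell)^{1/2}\ell^n .
\end{equation}
\end{lemma}

\begin{proof}
Take a Whitney decomposition of $\Omega$, with a partition of unity $\phi_Q$ supported in slightly enlarged cubes $Q^*$ (see \cite[Chapter VI]{St}). For a small cube $Q$, let $z_Q\in\Gamma$ be a nearest point. Let $\nu_Q$ be a direction given by \eqref{reif} at $z_Q$, with radius $20\operatorname{diam}Q$. The affine function $l_Q(x)=(x-z_Q)\cdot\nu_Q$ then satisfies $|l_Q-d|\le C\varpi(d)d$ on $Q^*$.

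If $Q$ and $Q'$ touch, then $Q^*\cap Q'^*$ contains a ball of radius comparable to $d$. Hence $|l_Q-l_{Q'}|+d|\nu_Q-\nu_{Q'}|\le C\varpi(d)d$ on $Q$. Set $\zeta=\sum\phi_Ql_Q$. On $Q$ we have $\zeta-l_Q=\sum_{Q'}\phi_{Q'}(l_{Q'}-l_Q)$, and \eqref{zeta} follows by differentiation.

Next, fix a small dimensional $\eps$ and assume $\eps_*\le\eps$. By \eqref{reif}, each set $\Gamma\cap B_r(z)$ is covered by $C\eps^{1-n}\le\eps^{1/2-n}$ balls of radius $\eps r$ centered on $\Gamma$. Iterating, $\Gamma\cap B_{2\ell}(z)$ is covered by $C(\ell/t)^{n-1/2}$ balls of radius $t$. This gives \eqref{volume}.
\end{proof}

The next lemma is a Hardy inequality for functions that need not vanish on $\Gamma$. The boundary condition is replaced by the potential energy spent outside $\Omega$.

\begin{lemma}\label{lem:hardy}
Let $g\in[3/4,1]$, $\beta=2/(2-g)$, $\kappa=1/(4n)$ and $p=2-(2-\kappa)/\beta$. If $R<c$ and $\phi\in H_0^1(B_R)$ satisfies $|\phi|\le1/64$, then
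\[
\int_\Omega\min\Big\{\frac{\phi^2}{d^2},\frac{|\phi|^p}{d^\kappa}\Big\}\le C\int|D\phi|^2+C\int_{B_R\setminus\Omega}|\phi|^g .
\]
\end{lemma}

\begin{proof}
We first show that, for $\psi\in H_0^1(B_R)$ and $0<\ell\le1/8$,
\begin{equation}\label{linH}
\int_\Omega\min\{d^{-2},\ell^{\kappa-2}d^{-\kappa}\}\,\psi^2\le C\int|D\psi|^2+\frac C{\ell^2}\int_{B_R\setminus\Omega}\psi^2 .
\end{equation}
Cover $\{d<2\ell\}$ by balls $B$ of radius $3\ell$, centered on $\Gamma$ and with bounded overlap. By \eqref{volume}, the average of $(d/\ell)^{-\kappa n}$ on $B$ is bounded. By \eqref{reif}, $|B\setminus\Omega|\ge|B|/4$. The H\"older and Sobolev--Poincar\'e inequalities therefore give
\begin{align*}
\int_B\Big(\frac d\ell\Big)^{-\kappa}\psi^2&\le C|B|^{\frac1n}\Big(\int_B|\psi|^{\frac{2n}{n-1}}\Big)^{\frac{n-1}n}\\
&\le C\ell^2\int_B|D\psi|^2+C\int_{B\setminus\Omega}\psi^2 .
\end{align*}
Summing over the balls, we bound the part of \eqref{linH} where $d<2\ell$. We also bound $\ell^{-2}\int_{\{d<2\ell\}}\psi^2$.

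By \eqref{zeta}, $\operatorname{div}(-D\zeta/\zeta)\ge1/(2\zeta^2)$. Integrating by parts, we get $\int f^2/d^2\le C\int|Df|^2$ for $f\in H_0^1(B_R)$ with compact support in $\Omega$. We apply this to $f=\chi_\Omega\min\{(d/\ell-1)_+,1\}\,\psi$. This bounds the part where $d\ge2\ell$ and proves \eqref{linH}.

For $j\ge6$, set
\[
h_j=2^{-j},\qquad\ell_j=h_j^{1/\beta},\qquad\psi_j=\min\{(|\phi|-h_j/2)_+,\,h_j/2\}.
\]
Note that $h_j^{p-2}=\ell_j^{\kappa-2}$. On $\{h_j\le|\phi|<2h_j\}$ we have $\psi_j=h_j/2$, and so
\[
\min\{\phi^2d^{-2},|\phi|^pd^{-\kappa}\}\le16\min\{d^{-2},\ell_j^{\kappa-2}d^{-\kappa}\}\,\psi_j^2 .
\]
We apply \eqref{linH} to each pair $(\psi_j,\ell_j)$ and add the results. The lemma follows, because $\sum_j|D\psi_j|^2\le|D\phi|^2$ and
\[
\sum_j\ell_j^{-2}\psi_j^2\le\sum_{h_j<2|\phi|}h_j^{g}\le C|\phi|^g .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:converse}
There are $\eps_*>0$, $\bar g<1$ and $C$, depending only on $n$, with the following property. Let $\Omega$ satisfy \eqref{reif} with $\varpi$ admissible, and let $g\in[\bar g,1)$. Then there are $R>0$ and $u\in C^1(\overline B_R)$, with $\{u>0\}\cap B_R=\Omega\cap B_R$, such that $u$ minimizes \eqref{J} in $B_R$ for two pairs of coefficients, one of each of the following types.
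\begin{enumerate}
\item[(A)] $\gamma\equiv g$, $\ |\delta-1|\le\frac12$, and $|\delta(x)-\delta(y)|\le C\varpi(|x-y|)$.
\item[(B)] $\delta\equiv1$, $\ |\gamma-g|\le\frac{1-g}2$, and $|\gamma(x)-\gamma(y)|\le C\dfrac{\varpi(|x-y|)}{|\ln|x-y||}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take $1-\bar g\le\kappa/4$, so that $p\ge1+\kappa/4$ and $s=\beta-1\ge3/5$. Define
\[
u=U_{1,g}(\zeta)\ \text{ in }\Omega,\qquad u=0\ \text{ elsewhere},
\]
with $R$ so small that $u\le1/64$ in $B_R$. We may reduce $R$ further, depending on $g$ and $\mu$. In $\Omega$, the function $u$ is comparable to $d^\beta$ and $|Du|\le Cd^s$, so $u\in C^1$. By \eqref{profile} and \eqref{zeta},
\[
\Delta u=b\,g\,u^{g-1},\qquad b\coloneqq|D\zeta|^2+\frac{\zeta\Delta\zeta}s,\qquad|b-1|+d|Db|\le C\varpi(d).
\]

\smallskip\noindent\emph{Step 1: the coefficients.} Outside $\Omega$ we set $(\delta,\gamma)=(1,g)$. Inside $\Omega$, in case (A) we take $\delta=b$. In case (B) we define $\gamma$ by $\gamma u^{\gamma-1}=bgu^{g-1}$, that is,
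\[
\ln(\gamma/g)+(\gamma-g)\ln u=\ln b .
\]
For $\gamma\in[1/2,1]$, the derivative of the left-hand side with respect to $\gamma$ is at most $\frac12\ln u$. So, for $R$ small, there is a unique solution, and it satisfies $|\gamma-g|\le(1-g)/2$. Implicit differentiation gives
\[
|\gamma-g|+d|D\gamma|\le C\varpi(d)/|\ln d| .
\]

Let $|x-y|=r$. If $d(x)\le2r$, the estimates in (A) and (B) follow from the bounds on $|b-1|$ and $|\gamma-g|$. Otherwise, the segment from $x$ to $y$ stays at distance at least $r$ from $\Gamma$. They then follow from the gradient bounds, since $\varpi(t)/t$ and $\varpi(t)/(t|\ln t|)$ are non-increasing for small $t$.

In both cases, $\Delta u=\partial_tW(x,u)\le Cd^{s-1}$ and $W(x,u)\le Cd^{2s}$ in $\Omega$.

\smallskip\noindent\emph{Step 2: minimality.} Let $v\ge0$ with $\phi\coloneqq v-u\in H_0^1(B_R)$. Truncation at $\sup u$ does not increase the energy, so we may assume $|\phi|\le1/64$.

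We test the equation with $\phi\,\chi_\Omega\min\{(d/t-1)_+,1\}$ and let $t\to0$. By \eqref{volume}, $d^{s-1}$ is integrable, and the term containing the gradient of the cut-off is $O(t^{s-1/2})$. Thus $\int Du\cdot D\phi=-\int_\Omega\partial_tW(x,u)\,\phi$. With $\tau=v/u$, this yields
\begin{align*}
\mathcal J^\delta_\gamma(v,B_R)-\mathcal J^\delta_\gamma(u,B_R)={}&\frac12\int|D\phi|^2+\int_{B_R\setminus\Omega}|\phi|^g\\
&-\int_{\Omega\cap B_R}W(x,u)\big[1+\gamma(\tau-1)-\tau^\gamma\big].
\end{align*}
Since $\tau^\gamma\ge\tau-(1-\gamma)\tau\ln\tau$, the bracket is at most
\[
(1-\gamma)(\tau\ln\tau-\tau+1)\le C(1-g)\min\{|\tau-1|^2,|\tau-1|^p\}.
\]
Now $|\tau-1|\le C|\phi|d^{-\beta}$, $2s-2\beta=-2$ and $2s-p\beta=-\kappa$. So the last integral is at most
\[
C(1-g)\int_\Omega\min\{\phi^2d^{-2},|\phi|^pd^{-\kappa}\}.
\]
By Lemma \ref{lem:hardy}, it is absorbed by the first two terms when $1-\bar g$ is small.
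\end{proof}

In both cases the inequality \eqref{H4} holds with $\omega=C\varpi$, and the dilation $u(Rx)$ moves the construction to $B_1$. We close with three examples. Each can be realized with constant $\gamma<1$, or with constant $\delta$ and $\sup\gamma<1$.

\begin{example}[The oscillation must vanish]
Let $\varpi\equiv\eps\le\eps_*$. A planar von Koch snowflake domain with sufficiently small angles satisfies \eqref{reif}; see \cite{T2}. Let $\Omega$ be its product with $\R^{n-2}$. Then $\Gamma$ has Hausdorff dimension larger than $n-1$. By self-similarity, $\vartheta_\Omega(z,r)$ is bounded below by a positive constant for all $z\in\Gamma$ and all small $r$. On the other hand, at a regular point Lemma \ref{lem:unit}(c) forces $\vartheta_\Omega(z,r_k)\to0$ along a sequence. Therefore
\[
\reg(u)=\emptyset,\qquad\dim_{\mathcal H}\sing(u)>n-1 .
\]
In case (B), \eqref{H2} holds with $L=C\eps$. So Theorem \ref{thm:main} fails if $\eta(r)\to0$ is replaced by any smallness condition on $\eta$ and $L$.
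\end{example}

In the last two examples $\Omega=\{x_n>f(x_1)\}$, translated so that $0\in\Gamma$. Suppose that $f$ is within $Cc\,r\varpi(r)$ of an affine function on every interval of radius $r\le1$, where $c>0$ is a parameter. Then \eqref{reif} holds for $c$ small.

\begin{example}[The square Dini condition is sharp]
Let $\varpi$ be admissible with $\int_0^1\varpi^2\,dt/t=\infty$, and let
\[
f(t)=c\sum_{j\ge0}\varpi(2^{-j})\,2^{-j}\cos(2^jt).
\]
On an interval of radius $r$, the terms with $2^{-j}\le r$ add up to at most $2c\,r\varpi(r)$. The other terms differ from their linearization by at most
\[
c\,r^2\sum_{2^{-j}>r}2^j\varpi(2^{-j})\le C(\mu)\,c\,r\varpi(r).
\]
So \eqref{reif} holds. If $f$ had bounded variation on some interval, it would have bounded variation on a full period, since its tails have arbitrarily small periods. Then $f'$ would be a measure with a lacunary Fourier series whose coefficients are not square summable, which is impossible \cite[Chapter V]{Z}. Hence $F(u)$ has infinite $\mathcal H^{n-1}$ measure near each of its points.
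\end{example}

\begin{example}[The Dini condition and the modulus are sharp]\label{ex:dini}
Let $\varpi$ be admissible with $\varpi(0^+)=0$, and extend it as a constant for $t\ge1$. Let $\Theta$ be a primitive of $\varpi(t)/t$ on $(0,\infty)$, and set
\[
f(t)=c\int_0^t\sin\Theta(|\tau|)\,d\tau .
\]
We have $|f''(t)|\le c\,\varpi(|t|)/|t|$, and so $\int_0^r|f'(\tau)-f'(r)|\,d\tau\le c\,r\varpi(r)$. The first bound gives the affine approximation on intervals far from $0$. The second gives it on intervals near $0$, since $f$ is odd.

If $\varpi$ is not Dini, then $\Theta(t)\to-\infty$ as $t\to0^+$, and $f(t)/t=c\sin\Theta(t)+O(\varpi(t))$ has no limit. The origin is then a regular point at which $F(u)$ has no tangent plane.

If $\varpi$ is Dini, take $\Theta(t)=\int_0^t\varpi(\tau)\,d\tau/\tau$. Then $f'(t)-f'(0)$ is comparable to this integral for small $t>0$, so the corresponding term in $\widetilde\omega$ cannot be improved. For $\varpi(r)=\eps_*(4+|\ln r|)^{-2}$, the free boundary is not $C^{1,\alpha}$ for any $\alpha>0$. For $\varpi(r)=\eps_*r^\mu(1+\mu|\ln r|)$, case (B) gives $\delta\equiv1$, $\gamma\in C^{0,\mu}$, and a free boundary that is not $C^{1,\mu}$. So the logarithm in Theorem \ref{thm:dini} cannot be removed.
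\end{example}

\end{document}
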